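\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\hn}{\hat\nabla}
\newcommand{\sM}{\mathsf M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bb}{\mathbf b}

\begin{document}

\title{Optimal convergence rate in the homogenization of the Richards equation for vegetated soil}
\author{Claude}
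\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mair and Ptashnyk derived a macroscopic model for water flow through soil and periodically arranged roots, each governed by a Richards equation. We estimate the error of this model. If the retention curves have Lipschitz derivatives and the initial gradients have bounded variation, then the water contents converge in $L^\infty(L^1)$ and the pressure heads in $L^1$ at the rate $O(\ve)$, where $\ve$ is the root spacing. This rate is optimal. The retention curves may be flat on arbitrary intervals, and no regularity of the solutions is assumed. Retention curves that are only Lipschitz continuous give $O(\ve^{1/3})$. We also treat radial root conductivities of every order $\ve^\beta$, $0\le\beta<2$. The main tool is an $L^2(H^2)$ estimate for the degenerate macroscopic equation, which in general has no Kirchhoff transform.
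\end{abstract}

{\small\noindent{\it Keywords:} Richards equation, elliptic-parabolic equations, homogenization, error estimates, $L^1$-contraction, boundary layers

\noindent{\it MSC codes:} 35B27, 35K65, 35B65}

\section{Introduction}

Field-scale models of root water uptake replace the individual roots by a distributed exchange term. Mair and Ptashnyk~\cite{MP} justified such a description, starting from Richards equations in the bulk soil, in the rhizosphere and in a periodic array of vertical roots. They proved that the pressure heads $(h_S^\ve,h_P^\ve)$ in the soil $S^\ve$ and the roots $P^\ve$ converge to a solution $(h_S,h_P)$ of a two-continuum model. This solution is unique when the conductivities are Lipschitz continuous and the surface flux is monotone. Their proof uses compactness and gives no bound on the error.

The aim of this paper is to find the size of that error. Suppose that the retention curves $\theta_J$ are non-decreasing and of class $C^{1,\alpha}$, where $\alpha=0$ stands for Lipschitz continuity, and that the initial gradients have bounded variation. For the scaling of~\cite{MP}, Theorem~\ref{thm:main} gives
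\begin{equation}\label{eq:intro}
\sum_{J=S,P}\Big(\|\theta_J(h_J^\ve)-\theta_J(h_J)\|_{L^\infty(0,T;L^1(J^\ve))}+\|h_J^\ve-h_J\|_{L^1((0,T)\times J^\ve)}\Big)\le C\ve^{\frac{1+\alpha}{3-\alpha}}.
\end{equation}
For $\alpha=1$ the rate is $O(\ve)$, and Proposition~\ref{prop:sharp} provides a matching lower bound. Strict monotonicity of $\theta_J$, assumed in~\cite{MP}, is not needed, so saturated zones are allowed. If the radial root conductivity has order $\ve^\beta$ with $0\le\beta<2$, then \eqref{eq:intro} holds with $\ve^{\min\{1,2-\beta\}}$ in place of $\ve$.

The weak theory of elliptic-parabolic equations is due to Alt and Luckhaus~\cite{AL}, and the $L^1$-contraction principle to Otto~\cite{Otto}. Qualitative homogenization results for equations of Richards type include \cite{CY,JW,MR,NR}. Recent papers \cite{DKT1,DKT2} prove qualitative convergence in perforated domains for a linear storage term with a vanishing coefficient. The closest quantitative work known to us is that of Chen, Deng and Ye~\cite{CDY}, who estimate the error for a single equation of Richards type by expanding around a sufficiently regular homogenized solution. We know of no earlier rate for the soil--root system.

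The main difficulty is to obtain the regularity that an expansion requires. Since the rhizosphere and the bulk soil have different conductivity laws, the effective matrix $A(h)$ is in general not a scalar multiple of a fixed matrix. Testing with $\partial_th$ then leaves a term of size $|\partial_th||\nabla h|^2$, which the degenerate storage term cannot absorb. We treat the positive and negative parts of $\partial_th$ separately, with exponential weights for which this term has the favourable sign. This puts the time derivative of the water content in $L^2$ and leads to $h_S\in L^2(H^2)$. The use of $L^1$-contraction to obtain strong solutions has a precedent in~\cite{BG}, where the time derivative is found in $L^1$.

We then compare the microscopic solution with a corrected macroscopic one. We use the test functions of~\cite{Otto}, but keep the regularization of the sign function at a width comparable to the error, in the spirit of Kuznetsov~\cite{Kuz}. Smoothing and flux correctors are used as in the linear theory~\cite{Griso,ZP}. The order $\ve$ also requires a boundary layer at the soil surface and a corrector inside the roots.

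Compared with the uniqueness setting of~\cite{MP}, we ask in addition for a Lipschitz surface flux, bounded initial data and a domain made of whole cells. For lateral no-flux conditions the cell must be symmetric, as it is for the circular roots pictured in~\cite{MP}. For initial data that are only in $H^1\cap L^\infty$ we obtain half the exponent in \eqref{eq:intro}. We do not claim that the exponent is optimal for $\alpha<1$.

Section~\ref{sec:model} states the models. Section~\ref{sec:reg} contains the stability inequalities and the regularity theorem, and Section~\ref{sec:error} the error estimates. Examples of constitutive functions are discussed in the Appendix.

\section{Formulation of the microscopic and macroscopic models}\label{sec:model}

Let $\Omega=\hat\Omega\times(-L_3,0)$ with $\hat\Omega=(0,L_1)\times(0,L_2)$, and let $\Gamma_0$ be its top face. We write $x=(\hat x,x_3)$ and $\hn=(\partial_1,\partial_2)$. In $Y=(0,1)^2$ take Lipschitz domains $Y_P\Subset Y_R\Subset Y$ such that $Y_P$ and $\hat S=Y\setminus\overline Y_P$ are connected. Put
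\[
\hat P=Y_P,\qquad \hat R=Y_R\setminus\overline Y_P,\qquad \hat B=Y\setminus\overline Y_R,\qquad \Gamma_P=\partial Y_P .
\]
For $J=S,P,R,B$ let $\vartheta_J=|\hat J|$, and let $\chi_J$ be the periodically extended indicator function of $\hat J$. We consider $\ve\in(0,1]$ with $L_1/\ve,L_2/\ve\in\mathbb N$. The sets $J^\ve=\{x\in\Omega:\chi_J(\hat x/\ve)=1\}$ are the soil, the roots, the rhizosphere and the bulk soil. Their top faces are $\Gamma^\ve_{J,0}$, and $\Gamma_P^\ve$ is the soil--root interface.

Set $\theta_S(y,\xi)=\chi_R(y)\theta_R(\xi)+\chi_B(y)\theta_B(\xi)$, and define $K_S$ from $K_R,K_B$ in the same way. In expressions on $\Omega$, the variable $y$ is evaluated at $\hat x/\ve$ and is often omitted. The Darcy fluxes are
\[
\mathbf q_S=-K_S(y,h_S^\ve)(\nabla h_S^\ve+e_3),\qquad
\mathbf q_P=-K_P(h_P^\ve)\operatorname{diag}(\ve^\beta c_r,\ve^\beta c_r,c_a)(\nabla h_P^\ve+e_3),
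\]
where $c_r,c_a>0$ and $0\le\beta<2$. The scaling of~\cite{MP} is $\beta=1$. With $\mathbf n$ the normal pointing into the roots, the microscopic model is
\begin{equation}\label{eq:micro}
\begin{aligned}
&\partial_t\theta_J(h_J^\ve)+\nabla\cdot\mathbf q_J=0,\quad \theta_J(h_J^\ve)|_{t=0}=\theta_J(h_{J,0}) &&\text{in }J^\ve,\ J=S,P,\\
&\mathbf q_S\cdot\mathbf n=\mathbf q_P\cdot\mathbf n=\ve k(h_S^\ve-h_P^\ve)&&\text{on }\Gamma_P^\ve,\\
&\mathbf q_S\cdot e_3=f(h_S^\ve),\quad \mathbf q_P\cdot e_3=\mathcal T_{\rm pot}&&\text{at }x_3=0,\\
&h_S^\ve=0,\quad h_P^\ve=a&&\text{at }x_3=-L_3 .
\end{aligned}
\end{equation}
Here $k>0$, $a$ and $\mathcal T_{\rm pot}$ are constants. On the lateral boundary we consider two cases.
\begin{itemize}
\item[(P)] Periodic conditions, with an arbitrary cell.
\item[(N)] No-flux conditions, with $Y_P$ and $Y_R$ invariant under $y_i\mapsto1-y_i$ for $i=1,2$.
\end{itemize}

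For $j=1,2$, let $w^j(\cdot,\xi)\in H^1_{\rm per}(\hat S)$ be the solution with mean zero of
\[
\int_{\hat S}K_S(y,\xi)(e_j+\nabla_yw^j)\cdot\nabla_y\psi\,dy=0\qquad\text{for all }\psi\in H^1_{\rm per}(\hat S).
\]
The effective conductivity is the block diagonal matrix $A=\operatorname{diag}(\hat A,A_{33})$, where
\[
\hat A(\xi)e_j=\int_{\hat S}K_S(y,\xi)(e_j+\nabla_yw^j)\,dy,\qquad A_{33}(\xi)=\int_{\hat S}K_S(y,\xi)\,dy .
\]
With $\theta_S^*=\vartheta_R\theta_R+\vartheta_B\theta_B$ and $\kappa=k|\Gamma_P|$, the macroscopic model of~\cite{MP} is
\begin{equation}\label{eq:macro}
\begin{aligned}
&\partial_t\theta_S^*(h_S)-\nabla\cdot\big(A(h_S)(\nabla h_S+e_3)\big)=\kappa(h_P-h_S)&&\text{in }\Omega,\\
&\vartheta_P\big[\partial_t\theta_P(h_P)-\partial_3\big(c_aK_P(h_P)(\partial_3h_P+1)\big)\big]=\kappa(h_S-h_P)&&\text{in }\Omega,\\
&-A_{33}(h_S)(\partial_3h_S+1)=\vartheta_Sf(h_S),\quad -c_aK_P(h_P)(\partial_3h_P+1)=\mathcal T_{\rm pot}&&\text{on }\Gamma_0,
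\end{aligned}
\end{equation}
with the corresponding initial, bottom and lateral conditions.

\section{Stability and regularity results}\label{sec:reg}

For a cylinder $D=\hat D\times(-L_3,0)\subset\Omega$ and $d\in[0,1]$, put
\[
\nabla_d=(\sqrt d\,\hn,\partial_3),\qquad V_d(D)=\{u\in L^2(D):\nabla_du\in L^2(D),\ u=0\text{ at }x_3=-L_3\},
\]
and $V=V_1$. In case (P), $\hat\Omega$ is regarded as a torus. We write $D_T=(0,T)\times D$, and $\|\cdot\|_q$ for the spatial $L^q$ norm when the domain is clear.

\begin{assumption}\label{ass}
For $J=R,B,P$ and some $\alpha\in[0,1]$:
\begin{itemize}
\item[(A1)] $\theta_J$ is non-decreasing and Lipschitz on $\R$. If $\alpha>0$, then $\theta_J'$ is $\alpha$-H\"older on $\R$.
\item[(A2)] $K_J$ is Lipschitz and lies between two positive constants.
\item[(A3)] $f$ is bounded, non-decreasing and Lipschitz.
\item[(A4)] $h_{S,0}$ and $h_{P,0}-a$ belong to $V(\Omega)\cap L^\infty(\Omega)$.
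\end{itemize}
\end{assumption}

All diffusion terms have the form
\begin{equation}\label{eq:form}
\fa(u;\phi)=\int_D\sM(\hat x,u)(\nabla_du+e_3)\cdot\nabla_d\phi\,dx,
\end{equation}
with the following data:
\[
\begin{array}{c|cccc}
\fa&\fa_S^\ve&\fa_P^\ve&\fa_S&\fa_{P,d}\\ \hline
D&S^\ve&P^\ve&\Omega&\Omega\\
d&1&\ve^\beta&1&d\\
\sM&K_S\,\mathrm{Id}&K_P\operatorname{diag}(c_r,c_r,c_a)&A&\vartheta_Pc_aK_P\,\mathrm{Id}
\end{array}
\]
Each $\sM$ is symmetric, with $\sM_{13}=\sM_{23}=0$. There are common constants $m_0,m_1>0$ such that $m_0\le\sM\le m_1$ and $\sM$ is $m_1$-Lipschitz in $u$. For $A$ this follows from (A2) and the cell problems. We also set
\begin{align*}
\langle\cA_d(h,p),(\phi,\psi)\rangle={}&\fa_S(h;\phi)+\fa_{P,d}(p;\psi)+\kappa\int_\Omega(h-p)(\phi-\psi)\\
&+\int_{\Gamma_0}\big(\vartheta_Sf(h)\phi+\vartheta_P\mathcal T_{\rm pot}\psi\big).
\end{align*}

\begin{definition}
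A weak solution of \eqref{eq:micro} is a pair with $h_S^\ve\in L^2(0,T;V(S^\ve))$, $h_P^\ve-a\in L^2(0,T;V(P^\ve))$ and $\partial_t\theta_J(h_J^\ve)\in L^2(0,T;V(J^\ve)')$, which takes the initial values in $V(J^\ve)'$ and satisfies
\begin{multline}\label{eq:weak}
\sum_{J=S,P}\big[\langle\partial_t\theta_J(h_J^\ve),\phi_J\rangle+\fa_J^\ve(h_J^\ve;\phi_J)\big]+\ve k\int_{\Gamma_P^\ve}(h_S^\ve-h_P^\ve)(\phi_S-\phi_P)\\
+\int_{\Gamma_{S,0}^\ve}f(h_S^\ve)\phi_S+\int_{\Gamma_{P,0}^\ve}\mathcal T_{\rm pot}\phi_P=0
\end{multline}
for a.e.\ $t$ and all $\phi_J\in V(J^\ve)$. Weak solutions of \eqref{eq:macro} are defined in the same way, using the space $V(\Omega)\times V_0(\Omega)$ and the equation $\partial_t(\theta_S^*(h_S),\vartheta_P\theta_P(h_P))+\cA_0(h_S,h_P)=0$.
\end{definition}

In case (N) the matrix $\hat A$ is diagonal. Even reflection in the lateral faces turns weak solutions of either model into weak solutions with periods $2L_1,2L_2$. It preserves (A4), and also the bounded variation of the initial gradients. \emph{We therefore work in case (P) from now on.}

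For $\delta>0$ let $\sigma_\delta$ be the odd function given for $z\ge0$ by $\sigma_\delta(z)=\min\{1,(z/\delta-1)^+\}$. It vanishes on $[-\delta,\delta]$. We use the weight
\[
\omega(x_3)=2-e^{-\gamma_1(x_3+L_3)}\in[1,2],\qquad \gamma_1=2m_1/m_0 .
\]
The concavity of $\omega$ gives control of the pressure head even where $\theta_J$ is constant.

\begin{lemma}\label{lem:flux}
Let $\fa$ be one of the forms \eqref{eq:form}. Let $u,v,\nabla_du,\nabla_dv\in L^2(D)$, with $|u-v|\le\delta$ at $x_3=-L_3$. Then $\phi=\omega\sigma_\delta(u-v)$ belongs to $V_d(D)$, and
\begin{multline*}
\fa(u;\phi)-\fa(v;\phi)\ge c\big(\delta\|\nabla_d\phi\|_2^2+\|u-v\|_{L^1(D)}+\|u-v\|_{L^1(\hat D\times\{0\})}\big)\\
-C\delta\big(1+\|\nabla_dv\|_2^2\big),
\end{multline*}
where $c,C>0$ depend only on $m_0,m_1,\Omega$. If only $u-v\le\delta$ at $x_3=-L_3$, the same holds with the positive parts $\sigma_\delta^+$ and $(u-v)^+$.
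\end{lemma}

\begin{proof}
Put $z=u-v$ and $\sigma=\sigma_\delta$. The difference of the fluxes is $\sM(u)\nabla_dz+(\sM(u)-\sM(v))(\nabla_dv+e_3)$. Where $\sigma'(z)\ne0$ we have $\sigma'(z)=1/\delta$ and $|z|\le2\delta$. By Young's inequality, the product of this difference with $\omega\nabla_d\sigma(z)$ is at least
\[
\tfrac12m_0\delta|\nabla_d\sigma(z)|^2-C\delta(1+|\nabla_dv|^2).
\]
Also $|\nabla_d\phi|^2\le C|\nabla_d\sigma(z)|^2+C$.

For the term containing $\omega'$, set $G=\int_v^u\sM_{33}(\xi)\sigma(\xi-v)\,d\xi$. Then $G\ge m_0(|z|-2\delta)$, and $G=0$ at the bottom. Since $\int_v^u\sM_{33}(\xi)\sigma'(\xi-v)\,d\xi=\sM_{33}(v)\sigma(z)+O(\delta)$, we have
\[
\sigma(z)\big[\sM_{33}(u)(\partial_3u+1)-\sM_{33}(v)(\partial_3v+1)\big]\ge\partial_3G-m_1|z|-C\delta|\partial_3v| .
\]
Multiply by $\omega'>0$ and integrate. As $\omega''=-\gamma_1\omega'$, the first two terms on the right give
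\[
\omega'(0)\int_{\hat D\times\{0\}}G+\int_D\omega'(\gamma_1G-m_1|z|),
\]
and $\gamma_1G-m_1|z|\ge m_1|z|-C\delta$. The proof for positive parts is the same.
\end{proof}

For a Lipschitz function $\theta$ define $\eta_\theta(u,v)=\int_v^u\sigma_\delta(\xi-v)\theta'(\xi)\,d\xi$. Its derivative
\begin{equation}\label{eq:etav}
\partial_v\eta_\theta(u,v)=-\int_v^u\sigma_\delta'(\xi-v)\theta'(\xi)\,d\xi
\end{equation}
is bounded and continuous. Integration by parts gives $|\eta_\theta|\le2\|\theta\|_\infty$. If $\theta$ is non-decreasing, then
\begin{equation}\label{eq:eta}
|\theta(u)-\theta(v)|-C\delta\le\eta_\theta(u,v)\le|\theta(u)-\theta(v)| .
\end{equation}
The next lemma is the chain inequality of \cite{AL,Otto} with a time-dependent comparison function. The function $\theta$ may depend on $\hat x$ as $\theta_S$ does.

\begin{lemma}\label{lem:time}
Let $\theta$ be non-decreasing and Lipschitz. Let $u\in L^2(D_T)$ and $u_0\in L^2(D)$ satisfy $\partial_t\theta(u)\in L^2(0,T;V_d')$ and $\theta(u)(0)=\theta(u_0)$. Let $v\in W^{1,1}(0,T;L^1(D))$, and suppose that $\phi=\omega\sigma_\delta(u-v)\in L^2(0,T;V_d)$. Then, for a.e.\ $t$,
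\[
\int_0^t\langle\partial_t\theta(u),\phi\rangle\ge\int_D\omega\big[\eta_\theta(u(t),v(t))-\eta_\theta(u_0,v(0))\big]-\int_0^t\!\!\int_D\omega\,\partial_v\eta_\theta(u,v)\,\partial_tv .
\]
\end{lemma}

\begin{proof}
Put $u=u_0$ for negative times. By monotonicity, for $s>0$,
\[
\big[\theta(u(r))-\theta(u(r-s))\big]\sigma_\delta(u(r)-v(r))\ge\eta_\theta(u(r),v(r))-\eta_\theta(u(r-s),v(r)).
\]
The integral of the right-hand side over $r\in(0,t)$ equals
\[
\int_{t-s}^t\eta_\theta(u,v)\,dr-\int_0^s\eta_\theta(u_0,v)\,dr-\int_0^{t-s}\big[\eta_\theta(u(r),v(r+s))-\eta_\theta(u(r),v(r))\big]dr .
\]
Multiply by $\omega/s$, integrate over $D$ and let $s\to0$. The difference quotients of $\theta(u)$ converge in $L^2(0,T;V_d')$ and those of $v$ converge in $L^1$. This proves the claim at Lebesgue points $t$.
\end{proof}

We next prove an elliptic estimate. It is essential that it is linear in $\|g\|_2^2$, because it will be integrated in time. The local argument follows~\cite{LU}, and the variable radius is analogous to the one in~\cite{Shen}.

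\begin{lemma}\label{lem:ell}
Let $g\in L^2(\Omega)$, and let $h\in V(\Omega)\cap L^\infty(\Omega)$ satisfy $\fa_S(h;\phi)+\vartheta_S\int_{\Gamma_0}f(h)\phi=\int_\Omega g\phi$ for all $\phi\in V(\Omega)$. Then
\[
\|\nabla^2h\|_2^2+\|\nabla h\|_4^4\le C(1+\|g\|_2^2),
\]
where $C$ depends on $h$ only through a bound for $\|h\|_\infty$.
\end{lemma}

\begin{proof}
All balls are intersected with $\Omega$. Let $r_0=\min\{1,L_1,L_2,L_3\}/10$ and
\[
r(x)=\max\{r\le r_0:\ r^{2/7}\|g\|_{L^{7/4}(B_r(x))}\le1\}.
\]
This function is positive, and it is $1$-Lipschitz by inclusion of balls. If $r(x)<r_0$, then $r(x)^{-2}\le C(\mathcal M|g|^{7/4})^{4/7}(x)$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. Since $\mathcal M$ is bounded on $L^{8/7}$,
\begin{equation}\label{eq:radius}
\int_\Omega r(x)^{-4}\,dx\le C(1+\|g\|_2^2).
\end{equation}

The equation can be written as $\int_\Omega(A(h)\nabla h+F)\cdot\nabla\phi=\int_\Omega g\phi$, with the bounded field $F=[A_{33}(h)+\vartheta_Sf(h(\hat x,0))]e_3$. Fix $x$, and put $s=\varkappa r(x)$ with $\varkappa\le1/8$ to be chosen. Reflect $h$ evenly at the top and oddly at the bottom, and rescale $B_{r(x)}(x)$ to unit size. De Giorgi's estimate \cite[Theorem~8.24]{GT} bounds an interior H\"older norm of the solution by its $L^2$ norm, the $L^{7/2}$ norm of the field and the $L^{7/4}$ norm of the source. Hence $\operatorname{osc}_{B_{4s}(x)}h\le C\varkappa^\iota$ for a fixed $\iota\in(0,1)$.

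Let $\psi\in H^1(\Omega)$ be bounded and vanish outside $B_{4s}$. Test with $(h-h_*)\psi^2$, where $h_*=0$ if the ball meets the bottom and $h_*=h(x)$ otherwise. We use $\|g\|_{L^{3/2}(B_{4s})}\le C$, $\|\psi\|_6\le C\|\nabla\psi\|_2$ and $\|\psi\|_2\le Cs\|\nabla\psi\|_2$ to obtain
\begin{equation}\label{eq:hardy}
\int_\Omega(1+|\nabla h|^2)\psi^2\le C\varkappa^\iota\int_\Omega|\nabla\psi|^2 .
\end{equation}
By truncation this also holds for unbounded $\psi$. Taking a cut-off function gives $\int_{B_{3s}}|\nabla h|^2\le Cs$.

Let $\zeta$ be a cut-off supported in $B_{2s}$ and equal to $1$ on $B_s$. Let $z=\partial_j^lh$ be a difference quotient in a horizontal direction with step $|l|<s$. Test the original equation with $-\partial_j^{-l}(\zeta^2z)$. The boundary term is non-negative because $f$ is non-decreasing, and $|\partial_j^lA(h)|\le m_1|z|$. Therefore
\[
\|\nabla(\zeta z)\|_2^2\le C\int_\Omega(1+|\nabla h|^2)(\zeta z)^2+CE,\qquad E=s^{-1}+\int_{B_{3s}}g^2 .
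\]
Fix $\varkappa$ so small that \eqref{eq:hardy} absorbs the first term on the right. Letting $l\to0$, we find that $\zeta\nabla\hn h$ and $\zeta(1+|\nabla h|)\hn h$ have squared $L^2$ norms at most $CE$.

Now put $G=A_{33}(h)(\partial_3h+1)$. These bounds control $\zeta\hn G$. Through the equation $\partial_3G=-g-\hn\cdot(\hat A(h)\hn h)$ they also control $\zeta\partial_3G$. Thus $\|\nabla(\zeta G)\|_2^2\le CE$, and \eqref{eq:hardy} with $\psi=\zeta G$ gives $\int\zeta^2|\nabla h|^4\le CE$. Since $\partial_3h=G/A_{33}(h)-1$, we arrive at
\[
\int_{B_{\varkappa r(x)}(x)}\big(|\nabla^2h|^2+|\nabla h|^4\big)\le C\Big(r(x)^{-1}+\int_{B_{r(x)/2}(x)}g^2\Big).
\]
Multiply by $r(x)^{-3}$ and integrate in $x$. On $B_{r(x)/2}(x)$ the function $r$ is comparable to $r(x)$, so Fubini's theorem and \eqref{eq:radius} complete the proof.
\end{proof}

Both models will be compared with a solution of a slightly modified macroscopic problem. Let $b_R,b_B,b_P$ be non-decreasing, with Lipschitz constants at most those of $\theta_R,\theta_B,\theta_P$. For $\nu\in(0,1]$ put
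\[
b_S^\nu(\xi)=\vartheta_Rb_R(\xi)+\vartheta_Bb_B(\xi)+\nu\xi,\qquad b_P^\nu(\xi)=\vartheta_P(b_P(\xi)+\nu\xi),
\]
and $\bb(h,p)=(b_S^\nu(h),b_P^\nu(p))$. Let $\bu^0=(h^0,p^0)$ satisfy (A4), with $\nabla\bu^0\in BV(\Omega)$, and set
\[
\Lambda=1+\|\nabla\bu^0\|_2^2+|\nabla^2\bu^0|(\Omega),\qquad I=(0,T+1),\qquad Q=I\times\Omega .
\]
From here on, constants depend on $T$, the geometry, the data in (A1)--(A3), the model parameters and a bound for $\|\bu^0\|_\infty$. They do not depend on $\ve,\nu,b_J$ or $\Lambda$.

\begin{theorem}\label{thm:reg}
The problem $\partial_t\bb(\bu)+\cA_0(\bu)=0$, $\bu(0)=\bu^0$, has a weak solution $\bu=(h,p)\in H^1(I;L^2(\Omega))^2$ with $|\bu|\le C$. For all $t,t'\in\bar I$ and all horizontal vectors $l$,
\begin{gather}
\|\nabla h(t)\|_2^2+\|\partial_3p(t)\|_2^2+\|\partial_t\bu\|_{L^1(Q)}\le C\Lambda,\label{eq:r1}\\
\|\bb(\bu(t))-\bb(\bu(t'))\|_1\le C\Lambda|t-t'|,\label{eq:r2}\\
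\|\bb(\bu(t,\cdot+l))-\bb(\bu(t))\|_1+\|\bu(\cdot,\cdot+l)-\bu\|_{L^1(Q)}\le C\Lambda|l|,\label{eq:r3}\\
\int_Q\Big(|\partial_t\bb(\bu)|^2+\nu|\partial_t\bu|^2+|\partial_th||\nabla h|+|\nabla^2h|^2+|\nabla h|^4\Big)\le C\Lambda .\label{eq:r4}
\end{gather}
\end{theorem}

\begin{proof}
Take a time step $\tau\le1$ dividing $T+1$, and put $\bu_0=\bu^0$. Define $\bu_n=(h_n,p_n)\in(0,a)+V(\Omega)^2$ by
\begin{equation}\label{eq:rothe}
\tau^{-1}\big(\bb(\bu_n)-\bb(\bu_{n-1})\big)+\cA_\tau(\bu_n)=0 .
\end{equation}
The root equation here contains a lateral diffusion of size $\tau$. The operator is therefore bounded, coercive and pseudomonotone on $V(\Omega)^2$, and hence surjective \cite[Chapter~2]{Lions}.

\emph{Step 1: contraction estimates.} Write $\|z\|_*=\|z\|_{L^1(\Omega)}+\|z\|_{L^1(\Gamma_0)}$. Let $\tilde\bu_n$ be another solution of \eqref{eq:rothe}, with $\bu_n\le\tilde\bu_n$ at the bottom. Test the difference of the equations with $\omega\sigma_\delta^+(\bu_n-\tilde\bu_n)$, componentwise. The exchange and surface terms are non-negative. Lemma~\ref{lem:flux} and $\delta\to0$ give
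\begin{equation}\label{eq:contr}
\|\omega(\bb(\bu_n)-\bb(\tilde\bu_n))^+\|_1+c\tau\|(\bu_n-\tilde\bu_n)^+\|_*\le\|\omega(\bb(\bu_{n-1})-\bb(\tilde\bu_{n-1}))^+\|_1 ,
\end{equation}
where the norms of the two components are added.

For $m\in\R$, the same existence theorem in one dimension gives a solution $\tilde\bu(x_3)$ of $\cA_\tau(\tilde\bu)=0$ with both components equal to $m$ at the bottom. Testing with $\tilde\bu-(m,m)$ shows that $|\tilde\bu-(m,m)|\le C$, independently of $m$. Comparison with these solutions for large positive and negative $m$ gives $|\bu_n|\le C$.

The fluxes of $\bu^0$ have $BV$ norm at most $C\Lambda$. Integration by parts therefore yields
\begin{equation}\label{eq:init}
|\langle\cA_\tau(\bu^0),\varphi\rangle|\le C\Lambda\|\varphi\|_\infty\qquad\text{for bounded }\varphi\in V(\Omega)^2 .
\end{equation}
For $n=1$, subtract $\cA_\tau(\bu^0)$ from both sides of \eqref{eq:rothe} and test with $\omega\sigma_\delta(\bu_1-\bu_0)$. For $n\ge2$, apply \eqref{eq:contr} to consecutive steps, in both orders. This gives
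\begin{equation}\label{eq:bv}
\max_n\tau^{-1}\|\bb(\bu_n)-\bb(\bu_{n-1})\|_1+\sum_n\|\bu_n-\bu_{n-1}\|_*\le C\Lambda .
\end{equation}
Testing \eqref{eq:rothe} with $\bu_n-(0,a)$ now gives $\|\nabla h_n\|_2^2+\|\nabla_\tau p_n\|_2^2\le C\Lambda$. Applying \eqref{eq:contr} to horizontal translates gives the discrete form of \eqref{eq:r3}.

\emph{Step 2: the time derivative in $L^2$.} Let $u_n$ be either component of $\bu_n$, and let $\mu_n$ be the corresponding component of $\tau^{-1}(\bb(\bu_n)-\bb(\bu_{n-1}))$. Its equation is
\begin{equation}\label{eq:comp}
\int_\Omega\mu_n\phi+\fa(u_n;\phi)+\int_{\Gamma_0}F(u_n)\phi=\int_\Omega g_n\phi,
\end{equation}
with $g_n=\pm\kappa(p_n-h_n)$ and $F$ bounded and Lipschitz. By \eqref{eq:init}, this also holds for $n=0$ if $\int\mu_0\phi$ is read as a functional bounded by $C\Lambda\|\phi\|_\infty$. With $\lambda=m_1/m_0$, put
\begin{gather*}
z=u_n-u_{n-1},\qquad Z=\nabla_du_n+e_3,\qquad \bar Z=\nabla_du_{n-1}+e_3,\\
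U=e^{\lambda(u_n+x_3)},\qquad \bar U=e^{\lambda(u_{n-1}+x_3)},\qquad \sM=\sM(u_n),\qquad\bar\sM=\sM(u_{n-1}).
\end{gather*}
Choose a constant $C_0$ with $C_0\ge2\max\{U^2,\bar U^2\}$ for all $n$, and set
\[
\Phi=C_0+\tfrac12U^2-U\bar U>0,\qquad \Psi=C_0+\tfrac12\bar U^2-U\bar U>0 .
\]
Test \eqref{eq:comp} at step $n$ with $\Phi\sigma_\delta^+(z)$ and at step $n-1$ with $\Psi\sigma_\delta^+(z)$, and subtract.

Since $|\Phi\sM-\Psi\bar\sM|\le C|z|$, the terms in which $\sigma_\delta^+$ is differentiated satisfy
\[
(\sigma_\delta^+)'(z)\big[\Phi\sM\nabla_dz+(\Phi\sM-\Psi\bar\sM)\bar Z\big]\cdot\nabla_dz\ge-C\delta|\bar Z|^2 .
\]
For the other diffusion terms we compute
\[
\nabla_d\Phi=\lambda\big[U(U-\bar U)Z-U\bar U\bar Z\big],\qquad \nabla_d\Psi=-\lambda\big[\bar U(U-\bar U)\bar Z+U\bar UZ\big].
\]
By the symmetry of the matrices, $\sM Z\cdot\nabla_d\Phi-\bar\sM\bar Z\cdot\nabla_d\Psi$ equals
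\begin{equation}\label{eq:quad}
\lambda(U-\bar U)\big(U\,\sM Z\cdot Z+\bar U\,\bar\sM\bar Z\cdot\bar Z\big)-\lambda U\bar U(\sM-\bar\sM)Z\cdot\bar Z .
\end{equation}
On $\{z>0\}$ we have $U-\bar U=2\sqrt{U\bar U}\sinh(\lambda z/2)\ge\lambda z\sqrt{U\bar U}$. Hence
\[
U\bar U|(\sM-\bar\sM)Z\cdot\bar Z|\le m_1zU\bar U|Z||\bar Z|\le\tfrac12m_0(U-\bar U)\big(U|Z|^2+\bar U|\bar Z|^2\big),
\]
and \eqref{eq:quad} is at least $cz|Z|^2$ on this set.

For the storage terms put $G_n=C_0-\frac12U^2$ and $G_{n-1}=C_0-\frac12\bar U^2$. On $\{z>0\}=\{\mu_n>0\}$ we have $\Phi=G_n+U(U-\bar U)\ge G_n+cz$ and $0<\Psi\le G_{n-1}$. Thus, for $n\ge2$,
\[
(\mu_n\Phi-\mu_{n-1}\Psi)\chi_{\{z>0\}}\ge\mu_n^+G_n-\mu_{n-1}^+G_{n-1}+c\mu_n^+z^+\qquad\text{in }\Omega .
\]
The source and surface terms are bounded by $C\|\bu_n-\bu_{n-1}\|_*$. Letting $\delta\to0$, we obtain
\[
\int_\Omega\mu_n^+G_n+c\int_\Omega z^+\big(|\mu_n|+|Z|^2\big)\le\int_\Omega\mu_{n-1}^+G_{n-1}+C\|\bu_n-\bu_{n-1}\|_* .
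\]
For $n=1$ the first term on the right is replaced by $C\Lambda$. We sum over $n$ and use \eqref{eq:bv}. The same computation applies to $-u_n$, whose equation has $-e_3$ in place of $e_3$, with $U=e^{-\lambda(u_n+x_3)}$. Together these give
\begin{equation}\label{eq:key}
\sum_n\int_\Omega|u_n-u_{n-1}|\big(|\mu_n|+|\nabla_du_n+e_3|^2\big)\le C\Lambda .
\end{equation}

\emph{Step 3: passage to the limit.} We have $c\nu|u_n-u_{n-1}|\le\tau|\mu_n|\le C|u_n-u_{n-1}|$. So \eqref{eq:bv} and \eqref{eq:key} bound the discrete forms of the first three terms in \eqref{eq:r4}. Lemma~\ref{lem:ell} with $g=g_n-\mu_n$ bounds the other two.

By Step~1, the piecewise constant interpolants are bounded in $L^\infty(Q)\cap BV(Q)$. A subsequence therefore converges in every $L^q(Q)$ with $q<\infty$. By the $L^2(H^2)$ bound, the soil gradients converge strongly in $L^2(Q)$. For fixed $\nu$, the discrete time derivatives converge weakly in $L^2(Q)$. The lateral root diffusion, tested with a smooth function, is $O(\sqrt\tau)$. Hence the limit solves the problem, and the estimates follow by lower semicontinuity.
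\end{proof}

\begin{remark}
Existence of weak solutions is proved in~\cite{MP} for bounded, strictly increasing $\theta_J$ and non-positive initial data. For initial gradients in $BV$ it holds under Assumption~\ref{ass} alone. Indeed, taking $b_J=\theta_J$ and $\nu\to0$ gives a solution of \eqref{eq:macro} with $h_S\in L^2(0,T;H^2(\Omega))$ and $\partial_t\theta_S^*(h_S)\in L^2(\Omega_T)$. For \eqref{eq:micro} with $\ve$ fixed, the proof of \eqref{eq:bv} applies to the implicit Euler scheme, with a constant depending on $\ve$. Together with the usual energy estimate, this gives the required compactness of the pressure heads.
\end{remark}

\section{Derivation of the error estimates}\label{sec:error}

Throughout this section $(h,p)$ is the solution from Theorem~\ref{thm:reg}, with smooth $b_J$ and
\[
\nu=\delta_\ve:=\ve^{\min\{1,2-\beta\}}\ge\ve,\qquad C_b:=1+\max_J\|b_J''\|_\infty<\infty .
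\]
We write $b_S(y,\xi)=\chi_Rb_R(\xi)+\chi_Bb_B(\xi)$.

We need four more cell functions. First, there are $\Sigma^j(\cdot,\xi)\in H^1_{\rm per}(Y)$ and $\mathbf g(\cdot,\xi)\in H^1_{\rm per}(Y)^2$ with
\begin{equation}\label{eq:pot}
\nabla_y^\perp\Sigma^j=K_S(e_j+\nabla_yw^j)-\hat Ae_j,\qquad \nabla_y\cdot\mathbf g=K_S-A_{33},
\end{equation}
where $K_S=0$ in $Y_P$. They are obtained by inverting the periodic Laplacian, since both right-hand sides have mean zero and the first is divergence free.

Next, the surface condition reads $\partial_3h+1=q_0(h)$ on $\Gamma_0$, where $q_0=-\vartheta_Sf/A_{33}$. On $\mathcal Z=\hat S\times(-\infty,0)$ let the boundary layer $W(y,y_3,\xi)$ be periodic in $y$ and solve
\begin{equation}\label{eq:layer}
\int_{\mathcal Z}K_S\nabla W\cdot\nabla\psi=-\int_{\hat S}\big(K_Sq_0(\xi)+f(\xi)\big)\psi(y,0)\,dy
\end{equation}
for all $\psi\in H^1_{\rm per}(\mathcal Z)$ that vanish for large $|y_3|$. The boundary datum has mean zero. To construct $W$, consider the space of $X\in H^1_{\rm per}(\mathcal Z)$ with $\int_{\hat S}K_SX\,dy=0$ for a.e.\ $y_3$. Substitute $W=e^{\gamma_0y_3}X$ and $\psi=e^{-\gamma_0y_3}\tilde X$ with $X,\tilde X$ in this space. For small $\gamma_0>0$ the resulting form is coercive by the Poincar\'e inequality on $\hat S$, so the Lax--Milgram lemma applies. For test functions depending only on $y_3$, both sides of \eqref{eq:layer} vanish.

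Finally, let $\pi\in H^1(Y_P)$ be the solution with mean zero of
\begin{equation}\label{eq:pi}
c_r\int_{Y_P}\nabla\pi\cdot\nabla\psi=k\int_{\Gamma_P}\psi-\frac{\kappa}{\vartheta_P}\int_{Y_P}\psi\qquad\text{for all }\psi\in H^1(Y_P).
\end{equation}
The functions $w^j$, $W$ and $\pi$ solve scalar conormal problems with bounded data in Lipschitz domains. By De Giorgi's local boundedness estimate they are bounded, uniformly in $\xi$.

The functions $w^j,\Sigma^j,\mathbf g$ and $e^{-\gamma_0y_3}W$ depend on $\xi$ only through $(K_R(\xi),K_B(\xi),f(\xi))$. This vector ranges over a compact subset of $(0,\infty)^2\times\R$, and the dependence on it is smooth with values in $H^1$. For $W$, note that subtracting the weighted mean identifies the spaces above smoothly with a fixed one. Cutting off in these three parameters and expanding in a Fourier series, we write each function as a rapidly convergent sum of products of an $H^1$ function and a Lipschitz function of $\xi$. This justifies the chain and product rules below. It also gives majorants $N(y)$ and $N_0(y,y_3)$, independent of $\xi$, with
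\begin{gather*}
1+|\nabla_yw^j|+|\partial_\xi w^j|+|\Sigma^j|+|\partial_\xi\Sigma^j|+|\mathbf g|+|\partial_\xi\mathbf g|\le N\in L^2(Y),\\
|W|+|\nabla W|+|\partial_\xi W|+|\partial_\xi\nabla W|\le N_0,\qquad e^{\gamma_0|y_3|}N_0\in L^2(\mathcal Z).
\end{gather*}
In expressions on $\Omega$ they are evaluated at $(y,y_3)=x/\ve$.

Let $\rho$ be the convolution of a smooth probability density supported in the unit disc with the indicator function of $(-\frac12,\frac12)^2$, and let $\rho_\ve=\ve^{-2}\rho(\cdot/\ve)$. The integer translates of $\rho$ sum to $1$. Hence, for periodic $G$ and every $\hat x'$,
\begin{equation}\label{eq:mean}
\int_{\R^2}G(\hat x/\ve)\rho_\ve(\hat x-\hat x')\,d\hat x=\int_YG,\qquad \int_{\R^2}G(\hat x/\ve)\nabla\rho_\ve(\hat x-\hat x')\,d\hat x=0 .
\end{equation}
Let $\bar h=\rho_\ve*h$, the convolution being horizontal. For a parameter $y^\sharp\in Y$ we also use the unfolded functions (see~\cite{CDG})
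\[
(h^\sharp,p^\sharp)(t,x)=(h,p)\big(t,\ve[\hat x/\ve]+\ve y^\sharp,x_3\big),
\]
where $[\cdot]$ is the integer part. They are constant on each horizontal section of a cell, and averaging in $y^\sharp$ gives the mean over that section.

With $\zeta=1+x_3/L_3$ and summation over $j=1,2$, the approximate solutions are
\begin{equation}\label{eq:ansatz}
\begin{aligned}
v_S&=\bar h+\ve w^j(\hat x/\ve,\bar h)\,\partial_j\bar h+\ve\zeta\,W(x/\ve,\bar h)&&\text{in }S^\ve,\\
v_P&=p^\sharp+\ve^{2-\beta}\pi(\hat x/\ve)\,\frac{h^\sharp-p^\sharp}{K_P(p^\sharp)}&&\text{in }P^\ve .
\end{aligned}
\end{equation}
Then $v_S=0$ at the bottom, and $|v_P-p^\sharp|\le C_*\delta_\ve$ for a constant $C_*\ge1$. Their residuals are
\begin{align*}
\cR_S\phi&=\int_{S^\ve}\partial_tb_S(v_S)\phi+\fa_S^\ve(v_S;\phi)+\ve k\int_Y\!\int_{\Gamma_P^\ve}(h^\sharp-p^\sharp)\phi\,dy^\sharp+\int_{\Gamma^\ve_{S,0}}f(v_S)\phi,\\
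\cR_P\phi&=\int_{P^\ve}\partial_tb_P(v_P)\phi+\fa_P^\ve(v_P;\phi)-\ve k\int_{\Gamma_P^\ve}(h^\sharp-p^\sharp)\phi+\int_{\Gamma^\ve_{P,0}}\mathcal T_{\rm pot}\phi .
\end{align*}
We call a time-dependent functional $\cR$ on $V(J^\ve)\cap L^\infty(J^\ve)$ \emph{small} if
\[
|\cR\phi|\le r_1(t)\|\phi\|_\infty+r_2(t)\|\nabla_d\phi\|_2,\qquad \int_Ir_1\le C\Lambda C_b\delta_\ve,\qquad\int_Ir_2^2\le C\Lambda\delta_\ve^2 .
\]
Here $d=1$ for the soil and $d=\ve^\beta$ for the roots. For the roots, the last two integrals are also averaged over $y^\sharp$.

\begin{lemma}\label{lem:soil}
The functional $\cR_S$ is small, and $\int_I(\|\partial_tv_S\|_1+\|\nabla v_S\|_2^2)\le C\Lambda$. Moreover, for every $t$,
\begin{equation}\label{eq:close}
\|v_S-h\|_{L^1(S^\ve)}+\ve\int_Y\|v_S-h^\sharp\|_{L^1(\Gamma_P^\ve)}\,dy^\sharp\le C\Lambda\ve .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: preliminary bounds.} Put $\cG=1+|\nabla^2h|+|\nabla h|^2$, so that $\int_Q\cG^2\le C\Lambda$. Define
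\begin{align*}
[G]_\ve(x)&=\ve^{-2}\int_{|l|<2\ve}|G(\hat x+l,x_3)|\,dl,\\
\fd(x)&=1+\ve^{-3}\int_{|l|<4\ve}|h(\hat x+l,x_3)-h(x)|\,dl .
\end{align*}
Estimating cell by cell gives $\|\tilde N[G]_\ve\|_{L^i(\hat\Omega)}\le C\|\tilde N\|_{L^i(Y)}\|G\|_{L^i(\hat\Omega)}$ for periodic $\tilde N$ and $i=1,2$. Also $\sup_{x_3}\|\nabla h\|_{L^2(\hat\Omega)}\le C\|\cG\|_2$. Therefore
\begin{equation}\label{eq:env}
\|N[\cG]_\ve\|_2+\big\|N_0[1+|\nabla h|]_\ve\big\|_2\le C\|\cG\|_2,\qquad \big\|N_0[1+|\nabla h|]_\ve\big\|_1\le C\ve\|\cG\|_2 .
\end{equation}
Since $\nabla\rho_\ve$ has mean zero, for $x'=(\hat x',x_3)$ with $|\hat x-\hat x'|<2\ve$ we have
\begin{equation}\label{eq:osc}
|\bar h(x)-h(x')|+\ve|\hn\bar h(x)|+|v_S(x)-h(x')|\le C\ve\,\fd(x').
\end{equation}
On each horizontal section, $\|\fd\|_{L^1(\hat\Omega)}\le C(1+\|\hn h\|_{L^1(\hat\Omega)})$. With \eqref{eq:r1} this proves \eqref{eq:close}. It also gives
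\begin{equation}\label{eq:top}
\|\bar h-h\|_{L^1(\Gamma_0)}+\|v_S-\bar h\|_{L^1(\Gamma_{S,0}^\ve)}\le C\ve\|\cG\|_2 .
\end{equation}
By Taylor's formula, $\fd\le C(1+|\nabla h|)+\fd_1$ with $\|\fd_1\|_2\le C\ve\|\nabla^2h\|_2$. Hence \eqref{eq:r1}, \eqref{eq:r4} and $\nu\ge\ve$ imply
\begin{equation}\label{eq:dht}
\int_Q\fd\,|\partial_th|\le C\Lambda(1+\ve\nu^{-1/2})\le C\Lambda .
\end{equation}

Extend $\phi$ into the roots on each horizontal section, by a linear operator that is uniformly bounded for the $L^2$ norm and for the $L^2$ norm of the horizontal gradient~\cite{ACDP}. This operator commutes with $\partial_3$. After truncation, the extension lies in $V(\Omega)$, has the same supremum norm, and satisfies $\|\nabla\phi\|_{L^2(\Omega)}\le C\|\nabla\phi\|_{L^2(S^\ve)}$. We subtract from $\cR_S\phi$ the equation for $h$ tested with this extension, and compare corresponding terms. The sign $\simeq$ denotes equality up to a small functional.

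\emph{Step 2: storage and exchange terms.} Put
\[
\mathcal K(\hat x,\hat x',\xi)=\rho_\ve(\hat x-\hat x')+\ve w^j(\hat x/\ve,\xi)\,\partial_j\rho_\ve(\hat x-\hat x').
\]
This kernel is bounded by $C\ve^{-2}$ and vanishes for $|\hat x-\hat x'|\ge2\ve$. We have
\[
\partial_tv_S=\int\mathcal K(\hat x,\hat x',\bar h(x))\,\partial_th(x')\,d\hat x'+\ve\,\partial_\xi w^j\,\partial_j\bar h\,\partial_t\bar h+\ve\zeta\,\partial_\xi W\,\partial_t\bar h .
\]
By \eqref{eq:osc}, the second term has $L^1$ norm at most $C\ve\int_\Omega\fd|\partial_th|$. By the decay of $N_0$, the third has $L^1$ norm at most $C\ve^{3/2}\|\partial_th\|_2$. Both bounds have time integral at most $C\Lambda\ve$, by \eqref{eq:dht} and \eqref{eq:r4}. In particular $\int_I\|\partial_tv_S\|_1\le C\Lambda$.

In the contribution of the first term to $b_J'(v_S)\partial_tv_S$, replace $b_J'(v_S(x))$ by $b_J'(h(x'))$, and $\bar h(x)$ by $h(x')$. By \eqref{eq:osc}, this costs at most $CC_b\ve\int_\Omega\fd|\partial_th|$ in $L^1$. Thus, for $J=R,B$,
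\[
\int_{J^\ve}\partial_tb_J(v_S)\phi\simeq\int_\Omega\partial_tb_J(h(x'))\Big[\int\chi_J(\hat x/\ve)\,\mathcal K(\hat x,\hat x',h(x'))\,\phi(\hat x,x_3')\,d\hat x\Big]dx' .
\]
By \eqref{eq:mean}, $\chi_J\mathcal K$ has integral $\vartheta_J$ in $\hat x$. The bracket therefore differs from $\vartheta_J\phi(x')$ by at most $C\ve\|\hn\phi\|_2$ in $L^2(\Omega)$. Moreover $\vartheta_J|\partial_tb_J(h)|\le|\partial_tb_S^\nu(h)|$ and $\nu\|\partial_th\|_{L^1(Q)}\le C\Lambda\delta_\ve$. Using \eqref{eq:r4}, we conclude that
\[
\int_{S^\ve}\partial_tb_S(v_S)\phi\simeq\int_\Omega\partial_tb_S^\nu(h)\phi .
\]

The exchange term in $\cR_S$ equals $\kappa\int_\Omega(h-p)\phi_\Gamma$, where $\phi_\Gamma$ is the mean of $\phi$ over the root boundary in the same cell and at the same depth. The trace and Poincar\'e inequalities give $\|\phi_\Gamma-\phi\|_2\le C\ve\|\hn\phi\|_2$. So this term is $\simeq\kappa\int_\Omega(h-p)\phi$.

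\emph{Step 3: diffusion and surface terms.} Put $q=\partial_3\bar h+1$, and evaluate all coefficients and cell functions at $\xi=\bar h$ unless another argument is shown. Differentiating \eqref{eq:ansatz} and using $|v_S-\bar h|\le C\ve(1+|\nabla\bar h|)$, we get
\[
K_S(v_S)(\nabla v_S+e_3)=K_S\big[(e_j+\nabla_yw^j)\partial_j\bar h+qe_3+\zeta\nabla W\big]+O\big(\ve N[\cG]_\ve+\ve N_0[1+|\nabla h|]_\ve\big).
\]
By \eqref{eq:env}, the remainder defines a small functional, and $\int_I\|\nabla v_S\|_2^2\le C\Lambda$. Furthermore,
\[
\|A(h)(\nabla h+e_3)-A(\bar h)(\nabla\bar h+e_3)\|_2\le C\|\nabla(h-\bar h)\|_2+C\|h-\bar h\|_4\|\nabla h+e_3\|_4\le C\ve\|\cG\|_2 .
\]
By \eqref{eq:pot}, it follows that $\fa_S^\ve(v_S;\phi)-\fa_S(h;\phi)\simeq I_1+I_2+I_3$, where
\[
I_1=\int_\Omega\partial_j\bar h\,\nabla_y^\perp\Sigma^j\cdot\hn\phi,\qquad
I_2=\int_\Omega(\nabla_y\cdot\mathbf g)\,q\,\partial_3\phi,\qquad
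I_3=\int_{S^\ve}\zeta K_S\nabla W\cdot\nabla\phi .
\]
The field in $I_1$ differs from the divergence-free field $\hn^\perp(\ve\Sigma^j\partial_j\bar h)$ by $O(\ve N[\cG]_\ve)$. Hence $I_1\simeq0$.

For $I_2$ put $\mathbf G=\ve q\mathbf g$. Both $\hn\cdot\mathbf G-q\nabla_y\cdot\mathbf g$ and $\partial_3\mathbf G$ are $O(\ve N[\cG]_\ve)$. On $\Gamma_0$ we have $q=\rho_\ve*q_0(h)$. There $q$ is bounded, and
\[
|\hn q|+|\hn\bar h|+\ve^{-1}|q-q_0(\bar h)|\le C[\hn h]_\ve,
\]
where the last term is estimated by the Poincar\'e inequality on a disc. In particular the trace of $\mathbf G$ lies in $H^1(\Gamma_0)$. Integration by parts, first for smooth $\phi$, gives
\[
\int_\Omega(\hn\cdot\mathbf G)\,\partial_3\phi=\int_\Omega\partial_3\mathbf G\cdot\hn\phi+\int_{\Gamma_0}(\hn\cdot\mathbf G)\,\phi .
\]
On $\Gamma_0$ we have $\hn\cdot\mathbf G=(K_S-A_{33})q_0(\bar h)+O(\ve N[\hn h]_\ve)$, and the remainder has $L^1(\Gamma_0)$ norm at most $C\ve\|\cG\|_2$. Since $-A_{33}q_0=\vartheta_Sf$, we obtain
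\[
I_2\simeq\int_{\Gamma_{S,0}^\ve}K_Sq_0(\bar h)\phi+\vartheta_S\int_{\Gamma_0}f(\bar h)\phi .
\]

By periodization, \eqref{eq:layer} also holds on the periodically extended half-space, for test functions of bounded support. Rescaling it and using the product rule, we find
\[
I_3=-\int_{\Gamma_{S,0}^\ve}\big(K_Sq_0(\bar h)+f(\bar h)\big)\phi-\int_{S^\ve}\big[\zeta\,\partial_\xi(K_S\nabla W)\cdot\nabla\bar h+\zeta'K_S\partial_{y_3}W\big]\phi .
\]
The last integral is small by the $L^1$ bound in \eqref{eq:env}. Adding the three terms and using \eqref{eq:top} gives
\[
\fa_S^\ve(v_S;\phi)+\int_{\Gamma_{S,0}^\ve}f(v_S)\phi\simeq\fa_S(h;\phi)+\vartheta_S\int_{\Gamma_0}f(h)\phi .
\]
Together with Step~2 and the equation for $h$, this shows that $\cR_S\simeq0$.
\end{proof}

\begin{lemma}\label{lem:root}
The functional $\cR_P$ is small, and $\int_Y\int_I(\|\partial_tv_P\|_1+\|\nabla_dv_P\|_2^2)\,dt\,dy^\sharp\le C\Lambda$, where $d=\ve^\beta$.
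\end{lemma}

\begin{proof}
The equation for $p$ contains no horizontal derivatives, so it holds on almost every vertical line. For a.e.\ $(t,y^\sharp)$ we may therefore test the equation for $p^\sharp$ with $\phi(\hat x,\cdot)$ and integrate over the root sections. This gives
\[
\int_{P^\ve}\big[\partial_t(b_P(p^\sharp)+\nu p^\sharp)\phi+c_aK_P(p^\sharp)(\partial_3p^\sharp+1)\partial_3\phi\big]+\int_{\Gamma_{P,0}^\ve}\mathcal T_{\rm pot}\phi=\frac\kappa{\vartheta_P}\int_{P^\ve}(h^\sharp-p^\sharp)\phi .
\]
Rescaling \eqref{eq:pi} gives
\[
\ve^\beta c_r\int_{P^\ve}K_P(p^\sharp)\hn v_P\cdot\hn\phi=\ve k\int_{\Gamma_P^\ve}(h^\sharp-p^\sharp)\phi-\frac\kappa{\vartheta_P}\int_{P^\ve}(h^\sharp-p^\sharp)\phi .
\]
Subtract the sum of these identities from $\cR_P\phi$. Since $h$, $p$ and $\pi$ are bounded,
\begin{gather*}
|\partial(v_P-p^\sharp)|\le C\delta_\ve(|\partial h^\sharp|+|\partial p^\sharp|)\quad\text{for }\partial=\partial_t,\partial_3,\\
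|v_P-p^\sharp|\le C_*\delta_\ve,\qquad \sqrt d\,|\hn v_P|\le C\ve^{1-\beta/2}|\nabla\pi| .
\end{gather*}
What remains of $\cR_P\phi$ is therefore bounded by
\[
CC_b\delta_\ve\big\||\partial_th^\sharp|+|\partial_tp^\sharp|\big\|_1\|\phi\|_\infty+C\delta_\ve\big\|1+|\nabla\pi|+|\partial_3h^\sharp|+|\partial_3p^\sharp|\big\|_2\|\nabla_d\phi\|_2 .
\]
All assertions follow from \eqref{eq:r1} and the identity $\int_Y\int_{P^\ve}|G^\sharp|\,dx\,dy^\sharp=\vartheta_P\int_\Omega|G|$.
\end{proof}

We can now prove the main result. Let $\mathcal E(\ve)$ denote the left-hand side of \eqref{eq:intro}, in which $\theta_S=\theta_S(\hat x/\ve,\cdot)$.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold, let $0\le\beta<2$, and consider case {\rm(P)} or {\rm(N)}. Put
\[
\delta_\ve=\ve^{\min\{1,2-\beta\}},\qquad \gamma=\frac{1+\alpha}{3-\alpha}.
\]
Then \eqref{eq:macro} has at most one weak solution. Any weak solutions of \eqref{eq:micro} and \eqref{eq:macro} satisfy the following estimates, with $C$ independent of $\ve$.
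\begin{itemize}
\item[(i)] If $\nabla h_{S,0},\nabla h_{P,0}\in BV(\Omega)$, for example if the initial data lie in $H^2(\Omega)$, then $\mathcal E(\ve)\le C\delta_\ve^{\gamma}$. In particular, $\mathcal E(\ve)\le C\ve$ for $\alpha=\beta=1$.
\item[(ii)] Without this condition, $\mathcal E(\ve)\le C\delta_\ve^{\gamma/2}$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\delta=C_*\delta_\ve$, $\varsigma=\max_J\|\theta_J-b_J\|_\infty$ and $\tau\in(0,1]$. We show that
\begin{equation}\label{eq:master}
\mathcal E(\ve)\le C\Delta,\qquad \Delta:=\Lambda(C_b\delta_\ve+\tau)+\varsigma/\tau+\|(h_{S,0},h_{P,0})-\bu^0\|_{L^1(\Omega)},
\end{equation}
and then choose $b_J$, $\tau$ and $\bu^0$.

\emph{Step 1: the microscopic solution.} For $s\in(0,\tau)$ put
\[
v_J^s(t)=v_J(t+s),\qquad \phi_J=\omega\sigma_\delta(h_J^\ve-v_J^s).
\]
At the bottom we have $h_S^\ve=v_S^s$ and $|h_P^\ve-v_P^s|\le\delta$, so both test functions are admissible. Use them in \eqref{eq:weak}, subtract the residuals taken at time $t+s$, and integrate over $(0,t)$. Let $\mathbb E$ denote the average over $(s,y^\sharp)\in(0,\tau)\times Y$. We estimate the terms after applying $\mathbb E$.

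The surface term $\int(f(h_S^\ve)-f(v_S^s))\phi_S$ is non-negative. The exchange term is
\[
\ve k\int_{\Gamma_P^\ve}\big[(h_S^\ve-h^\sharp)-(h_P^\ve-p^\sharp)\big](\phi_S-\phi_P),
\]
with $h^\sharp,p^\sharp$ taken at time $t+s$. It becomes non-negative when $h^\sharp,p^\sharp$ are replaced by $v_S^s,v_P^s$. By \eqref{eq:close} and $\ve|\Gamma_P^\ve|\le C$, this replacement costs at most $C\Lambda\delta_\ve$.

To the diffusion terms we apply Lemma~\ref{lem:flux}. Its error term contributes at most $C\Lambda\delta_\ve$, by Lemmas~\ref{lem:soil} and~\ref{lem:root}. Its gradient term absorbs the residuals, because
\[
|\cR_J\phi_J|\le c\delta\|\nabla_d\phi_J\|_2^2+2r_1+Cr_2^2/\delta ,
\]
and the last two terms contribute at most $C\Lambda C_b\delta_\ve$.

To the storage terms we apply Lemma~\ref{lem:time}. Dropping the index $J$, it remains to bound the integral of
\[
\omega\big[\partial_v\eta_\theta(h^\ve,v^s)+b'(v^s)\sigma_\delta(h^\ve-v^s)\big]\partial_tv^s .
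\]
Write $\eta_\theta=\eta_b+\eta_{\theta-b}$. By \eqref{eq:etav}, $|\partial_v\eta_b(u,v)+b'(v)\sigma_\delta(u-v)|\le2C_b\delta$. So the terms involving only $b$ contribute at most $C\Lambda C_b\delta_\ve$. The remaining term is a derivative with respect to the shift:
\[
\partial_v\eta_{\theta-b}(h^\ve(t),v(t+s))\,\partial_tv(t+s)=\partial_s\big[\eta_{\theta-b}(h^\ve(t),v(t+s))\big].
\]
Since $|\eta_{\theta-b}|\le2\varsigma$, its average over $s$ is bounded by $4\varsigma/\tau$.

Collecting these estimates and using \eqref{eq:eta}, we obtain for a.e.\ $t$
\begin{multline}\label{eq:stab}
\mathbb E\sum_{J=S,P}\Big(\|\theta_J(h_J^\ve(t))-\theta_J(v_J^s(t))\|_1+\int_0^t\|h_J^\ve-v_J^s\|_1\Big)\\
\le C\,\mathbb E\sum_{J=S,P}\|\theta_J(h_{J,0})-\theta_J(v_J^s(0))\|_1+C\Delta .
\end{multline}
Write $(u_S,u_P)=(h,p)$. We combine \eqref{eq:r1}--\eqref{eq:r3}, \eqref{eq:close}, $|v_P-p^\sharp|\le\delta$ and $|\theta_J-b_J|\le\varsigma$. For every $t\in[0,T]$ they give
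\[
\mathbb E\|\theta_J(v_J^s(t))-\theta_J(u_J(t))\|_{L^1(J^\ve)}+\mathbb E\|v_J^s-u_J\|_{L^1(J^\ve_T)}\le C\Lambda(\delta_\ve+\tau)+C\varsigma .
\]
Hence \eqref{eq:stab} yields \eqref{eq:master} with $(h,p)$ in place of $(h_S,h_P)$.

\emph{Step 2: the macroscopic solution.} Subtract the equations for $(h,p)$ at time $t+s$ from \eqref{eq:macro}, and test with $\omega\sigma_\delta(h_S-h^s)$ and $\omega\sigma_\delta(h_P-p^s)$. The exchange and surface terms are non-negative. The only residual comes from $\nu\partial_t\bu$, and its $L^1$ norm is at most $C\Lambda\delta_\ve$. Lemmas~\ref{lem:flux} and~\ref{lem:time} apply on $\Omega$, with $d=1$ for the soil and $d=0$ for the roots. The storage terms are treated as in Step~1, with the pairs $(\theta_S^*,\vartheta_Rb_R+\vartheta_Bb_B)$ and $(\vartheta_P\theta_P,\vartheta_Pb_P)$ in place of $(\theta,b)$. We obtain, for a.e.\ $t$,
\[
\|\theta_S^*(h_S(t))-\theta_S^*(h(t))\|_1+\|\theta_P(h_P(t))-\theta_P(p(t))\|_1+\|(h_S,h_P)-(h,p)\|_{L^1(\Omega_T)}\le C\Delta .
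\]
Since $\theta_R$ and $\theta_B$ are both non-decreasing, the first term controls the differences of each of them. This proves \eqref{eq:master}.

\emph{Step 3: choice of parameters.} Let $b_J$ be the convolution of $\theta_J$ with an even mollifier of width $\ell=\delta_\ve^{2/(3-\alpha)}$. Then $C_b\le C\ell^{\alpha-1}$ and $\varsigma\le C\ell^{1+\alpha}=C\delta_\ve^{2\gamma}$. With $\tau=\delta_\ve^\gamma$ we get
\[
\Delta\le C\Lambda\delta_\ve^\gamma+\|(h_{S,0},h_{P,0})-\bu^0\|_1 .
\]
For (i) take $\bu^0=(h_{S,0},h_{P,0})$. For (ii) extend $h_{S,0}$ and $h_{P,0}-a$ oddly across the bottom and evenly across the top, and convolve them with a radial mollifier of width $\ell_0=\delta_\ve^{\gamma/2}$. This gives data $\bu^0$ that satisfy (A4), are uniformly bounded, lie within $C\ell_0$ of the given data in $L^1$, and have $\Lambda\le C/\ell_0$. Hence $\Delta\le C\delta_\ve^{\gamma/2}$.

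Finally, by Step~2 any two weak solutions of \eqref{eq:macro} differ by at most $C\Delta$ in $L^1(\Omega_T)$. Letting $\ve\to0$ proves uniqueness.
\end{proof}

For $\alpha=1$ and $1\le\beta<2$, estimate (i) cannot be improved, whatever the constitutive functions. The reason is that uptake forces a pressure difference of order $\ve^{2-\beta}$ across each root.

\begin{proposition}\label{prop:sharp}
In the setting of Theorem~\ref{thm:main}, let the initial data depend only on $x_3$. Suppose that $h_S\not\equiv h_P$, which is always the case if $a\ne0$. Then
\[
\liminf_{\ve\to0}\ \ve^{\beta-2}\|h_P^\ve-h_P\|_{L^1(P_T^\ve)}>0 .
\]
\end{proposition}

\begin{proof}
By uniqueness and translation invariance, $h_S$ and $h_P$ do not depend on $\hat x$. Choose $\varphi\in C_0^\infty((0,T)\times(-L_3,0))$ with $\int_{\Omega_T}(h_S-h_P)\varphi\ne0$, and $\psi\in C_0^\infty(Y_P)$ with $\int\psi=1$, extended periodically. Let $H$ be a primitive of $K_P$. Test the root equation with $\psi(\hat x/\ve)\varphi(t,x_3)$. Since $\Delta_y\psi$ has mean zero, we obtain
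\begin{multline*}
c_r\ve^{\beta-2}\int_{P_T^\ve}\big(H(h_P^\ve)-H(h_P)\big)\,\Delta_y\psi\,\varphi\\
=\int_{P_T^\ve}\psi\big[-\theta_P(h_P^\ve)\partial_t\varphi-c_aH(h_P^\ve)\partial_3^2\varphi+c_aK_P(h_P^\ve)\partial_3\varphi\big].
\end{multline*}
By Theorem~\ref{thm:main} and \eqref{eq:macro}, the right-hand side tends to $\kappa\vartheta_P^{-1}\int_{\Omega_T}(h_S-h_P)\varphi\neq0$. The left-hand side is at most $C\ve^{\beta-2}\|h_P^\ve-h_P\|_{L^1(P_T^\ve)}$ in absolute value.
\end{proof}

\section{Conclusion}

For retention curves with Lipschitz derivatives and initial gradients of bounded variation, the macroscopic model of~\cite{MP} is accurate to first order in the root spacing, and in general to no higher order. This remains true when saturated zones are present. For radial root conductivities $\ve^\beta$ with $1<\beta<2$, the sharp order is $\ve^{2-\beta}$. Thus $\beta=1$ is the largest exponent for which first-order accuracy holds.

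We have not determined whether the rate $O(\ve)$ persists for retention curves with corners, or for initial data that are only in $H^1$. Conductivities that vanish in dry soil are not covered. Neither are no-flux conditions for non-symmetric cells, which would require lateral boundary layers.

\section*{Appendix: Admissible constitutive functions}

The van Genuchten retention curve~\cite{vG} is
\[
\theta(\xi)=\theta_{\rm res}+(\theta_{\rm sat}-\theta_{\rm res})\big(1+|\alpha_0\xi|^n\big)^{-(1-1/n)}\qquad\text{for }\xi\le0,
\]
with $n>1$. Its derivative behaves like $|\xi|^{n-1}$ near $0$. It may be continued to $\xi>0$ by the constant $\theta_{\rm sat}$, or by the strictly increasing extension used in~\cite{MP}. In both cases (A1) holds with $\alpha=\min\{1,n-1\}$. If all three retention curves are of this type and $n$ is the smallest of their parameters, then $\gamma=1$ for $n\ge2$ and $\gamma=n/(4-n)$ for $1<n<2$.

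The root retention curve in the appendix of~\cite{MP} is of Brooks--Corey type and has corners. It satisfies (A1) with $\alpha=0$, which gives $\gamma=1/3$. The regularized conductivities and the surface flux given there satisfy (A2) and (A3).

\end{document}
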